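\documentclass[11pt,a4paper]{article}
\usepackage[body={155mm,230mm},top=34mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}
\title{A Short Proof of the Exit Probability Approximation for the Markov Modulated Tandem Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the random walk on $\ZZ_+^2$ that records the lengths of two stable tandem queues whose rates are driven by a finite Markov chain. Let $p_n$ be the probability that the total length reaches $n$ before the system empties. Ba\c{s}o\u{g}lu Kabran and Sezer proved that, from initial points $\lfloor nx\rfloor$, $p_n$ agrees up to an exponentially small relative error with a hitting probability of a walk $Y$ that has one constraint fewer. We give a short self-contained proof. Lindley's recursion expresses the discrepancy between the two walks in terms of two unconstrained one dimensional walks, and a union bound shows that it rarely matters. The proof uses no characteristic surface, conjugate points or superharmonic functions, and it does without the two technical assumptions of the original theorem. We also show that the set of initial points covered cannot be enlarged, and that the proof works for any number of queues.

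\medskip
\noindent\textbf{Keywords:} Markov modulation, constrained random walks, tandem queues, exit probabilities, rare events, Lindley's recursion
\end{abstract}

\section{Introduction and Definitions}

Two queues in tandem that share a buffer of size $n$ are a standard test case in the study of rare events. The probability that the buffer fills during a busy cycle was studied in \cite{PW,GK} for constant rates, and in \cite{S09} for rates modulated by a Markov chain. Sezer \cite{S15,S18} found that, for constant rates, this probability changes very little if the first queue is allowed to become negative. Ba\c{s}o\u{g}lu Kabran and Sezer \cite{KS} extended this to modulated rates. Our purpose is to give a simpler proof of their theorem. We begin with the model.

Let $M$ be a Markov chain on a finite set ${\mathcal M}$, with irreducible transition matrix ${\bm P}$ and stationary distribution ${\bm\pi}$. Let $\lambda,\mu_1,\mu_2$ be nonnegative functions on ${\mathcal M}$ that add up to $1$. Each step of $M$ comes with an increment $I_k$, $k\ge1$. If $M_k\ne M_{k-1}$, then $I_k=(0,0)$. If $M_k=M_{k-1}=m$, then $I_k$ is drawn afresh and equals
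\[
(1,0),\quad(-1,1),\quad(0,-1)\qquad\text{with probabilities}\qquad\lambda(m),\quad\mu_1(m),\quad\mu_2(m).
\]
We write ${\mathscr F}_k$ for the history of $(M,I)$ up to time $k$. The tandem walk is
\[
X_k\doteq\begin{cases}X_{k-1}+I_k,&\text{if }X_{k-1}+I_k\in\ZZ_+^2,\\X_{k-1},&\text{otherwise.}\end{cases}
\]
Our only assumption on the rates is
\begin{equation}\label{e:stable}
0<\sum_{m}{\bm\pi}(m){\bm P}(m,m)\lambda(m)<\sum_{m}{\bm\pi}(m){\bm P}(m,m)\mu_i(m),\qquad i=1,2.
\end{equation}
The second inequality is the stability condition of \cite{KS}. The first says that customers do arrive; without it no overflow can occur. Put
\[
|x|\doteq x(1)+x(2),\qquad A_n\doteq\{x\in\ZZ_+^2:|x|\le n\},\qquad\tau_n\doteq\inf\{k\ge0:|X_k|=n\}.
\]

The approximating walk $Y$ lives on $\ZZ\times\ZZ_+$. It has increments $(-I_k(1),I_k(2))$, and a jump is suppressed only if it would make the second component negative. Let
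\[
\tau\doteq\inf\{k\ge0:Y_k(1)=Y_k(2)\},\qquad T_n(x)\doteq(n-x(1),x(2)).
\]
For $n\ge1$ and $x\in A_n$, the two probabilities to be compared are
\[
p_n(x,m)\doteq\PP_{(x,m)}(\tau_n<\tau_0),\qquad q_n(x,m)\doteq\PP_{(T_n(x),m)}(\tau<\infty),
\]
where the subscripts are the initial states of $(X,M)$ and of $(Y,M)$, respectively.

Finally, for $z>0$ and $i=1,2$, let $\kappa_i(z)$ be the spectral radius of the nonnegative irreducible matrix
\begin{equation}\label{d:G}
{\bm G}_i(z)\doteq{\bm P}+(1-z)\operatorname{diag}\Big({\bm P}(m,m)\big(\lambda(m)/z-\mu_i(m)\big)\Big).
\end{equation}
Lemma \ref{l:walks} shows that $\kappa_i(z)=1$ has exactly one root $\rho_i$ in $(0,1)$. These are the numbers $\rho_1,\rho_2$ of \cite{KS}, where ${\bm G}_1(z)$ and ${\bm G}_2(z)$ are written ${\bm A}(z,z)$ and ${\bm A}(z,1)$. For constant rates $\rho_i=\lambda/\mu_i$. Set $\rho\doteq\rho_1\vee\rho_2$.

\subsection{Summary of analysis and main results}

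\begin{theorem*}[see Theorem \ref{t:main}]
Assume \eqref{e:stable}. Let $x\in\RR_+^2$ satisfy $|x|<1$ and
\begin{equation}\label{e:region}
x(1)>0\qquad\text{or}\qquad x(2)>1-\frac{\log\rho}{\log\rho_2},
\end{equation}
and put $x_n=\lfloor nx\rfloor$. Then there are $c>0$ and $N$ such that
\begin{equation}\label{e:main}
\frac{|p_n(x_n,m)-q_n(x_n,m)|}{p_n(x_n,m)}<\rho^{cn}\qquad\text{for all }n>N,\ m\in{\mathcal M}.
\end{equation}
\end{theorem*}

The theorem announced in the introduction of \cite{KS} is the case $x(1)>0$. Its full form, \cite[Theorem 6.1]{KS}, covers the points in \eqref{e:region} and, if read literally, one more: $(0,1-\log\rho/\log\rho_2)$, which is the origin when $\rho_2>\rho_1$. That point is left out when the theorem is applied in \cite[Proposition 7.3]{KS}. It has to be left out, because \eqref{e:main} fails wherever \eqref{e:region} does (subsection \ref{ss:sharp}).

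The proof occupies Sections \ref{s:walks}--\ref{s:completion}. Section \ref{s:walks} shows that the total queue length is the larger of two quantities. The first is the corresponding total for $Y$. The second does not depend on the initial queue lengths and is built from two unconstrained walks. For any $r\in(\rho,1)$, each time step gives the second quantity a chance $O(r^n)$ of starting a climb to $n$, and a cycle lasts $O(n)$ steps on average. Hence $|p_n-q_n|=O(nr^n)$, as we prove in Section \ref{s:upper}. Section \ref{s:completion} observes that under \eqref{e:region} one of the two unconstrained walks already makes $q_n$ exponentially larger than $\rho^n$. Apart from basic facts on martingales and Markov chains, we use only the Perron--Frobenius theorem.

Section \ref{s:scope} treats the excluded initial points and longer tandems, and is not needed for the theorem. Section \ref{s:comparison} compares the proof with earlier ones and gives the sources of its ingredients.

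Throughout, $C$ is a positive constant whose value may change from one occurrence to the next. It may depend on the model and on the parameters $z$ and $r$, but on nothing else.

\section{Two unconstrained walks}\label{s:walks}

Let $W^i_k$ be the number of arrivals minus the number of service attempts at queue $i$ up to time $k$:
\[
W^1_k\doteq\sum_{j=1}^kI_j(1),\qquad W^2_k\doteq\sum_{j=1}^k\big(I_j(1)+I_j(2)\big).
\]
Both walks have steps in $\{-1,0,1\}$. For $0\le j\le k$ define
\[
L_{j,k}\doteq\max_{j\le l\le k}\Big[(W^1_l-W^1_j)+(W^2_k-W^2_l)\Big].
\]

\subsection{Exponential bounds}

The following facts are standard; we prove them for completeness.

\begin{lemma}\label{l:walks}
Let $i\in\{1,2\}$ and $m\in{\mathcal M}$.
\begin{enumerate}
\item[(a)] $C^{-1}\kappa_i(z)^k\le\EE_m\big[z^{-W^i_k}\big]\le C\kappa_i(z)^k$ for $z>0$ and $k\ge0$.
\item[(b)] The equation $\kappa_i(z)=1$ has a unique root $\rho_i$ in $(0,1)$, and $\kappa_i<1$ on $(\rho_i,1)$.
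\item[(c)] $C^{-1}\rho_i^a\le\PP_m(W^i\text{ hits }a)\le C\rho_i^a$ for all integers $a\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Perron--Frobenius theorem, $\kappa_i(z)$ is an eigenvalue of ${\bm G}_i(z)$ with a strictly positive right eigenvector ${\bm v}_z$. Scale it so that ${\bm\pi}{\bm v}_z=1$. The $(m,m')$ entry of ${\bm G}_i(z)$ is $\EE_m[z^{-W^i_1};M_1=m']$, so
\begin{equation}\label{e:mart}
\kappa_i(z)^{-k}z^{-W^i_k}{\bm v}_z(M_k),\qquad k\ge0,
\end{equation}
is a martingale. Taking expectations gives (a).

(b) By (a), $\log\kappa_i(e^\theta)=\lim_kk^{-1}\log\EE_m[e^{-\theta W^i_k}]$ is a limit of convex functions of $\theta$. It is therefore convex, and it vanishes at $\theta=0$. So it suffices to show that $\kappa_i>1$ near $0$ and that $\kappa_i<1$ just below $1$. The first claim holds because $\kappa_i(z)$ is at least each diagonal entry of ${\bm G}_i(z)$, and by \eqref{e:stable} one of these tends to $\infty$ as $z\downarrow0$. For the second, multiply \eqref{d:G} by ${\bm\pi}$ on the left and by ${\bm v}_z$ on the right:
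\[
\kappa_i(z)-1=(1-z)\sum_m{\bm\pi}(m){\bm P}(m,m)\big(\lambda(m)/z-\mu_i(m)\big){\bm v}_z(m).
\]
The vectors ${\bm v}_z$ are bounded. Any limit point ${\bm v}$ as $z\uparrow1$ satisfies ${\bm P}{\bm v}={\bm v}$ and ${\bm\pi}{\bm v}=1$, so it is $(1,\dots,1)$. By \eqref{e:stable} the sum is then negative for $z$ close to $1$.

(c) For $z\in(\rho_i,1)$, parts (a) and (b) give $\EE_m\sum_kz^{-W^i_k}<\infty$, so $W^i_k\to-\infty$ almost surely. Let $\eta$ be the hitting time of $a$. The martingale \eqref{e:mart} with $z=\rho_i$, stopped at $\eta$, is bounded and tends to $0$ on $\{\eta=\infty\}$. Hence ${\bm v}_{\rho_i}(m)=\rho_i^{-a}\,\EE_m[{\bm v}_{\rho_i}(M_\eta);\eta<\infty]$, which gives (c).
\end{proof}

Let $r\in(\rho,1)$, so that $\kappa\doteq\kappa_1(r)\vee\kappa_2(r)<1$. The variable $r^{-L_{j,k}}$ is a maximum of $k-j+1$ positive terms. By the Markov property at time $l$ and Lemma \ref{l:walks}(a), the term with index $l$ has conditional mean at most $C\kappa^{l-j}\kappa^{k-l}$ given ${\mathscr F}_j$. Bounding the maximum by the sum, we get
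\begin{equation}\label{e:moment}
\EE\big[r^{-L_{j,k}}\mid{\mathscr F}_j\big]\le b_{k-j},\qquad\text{where }b_k\doteq C(k+1)\kappa^k\text{ and }b\doteq\sum_{k\ge0}b_k<\infty.
\end{equation}

\subsection{Lindley's recursion}

Fix $x\in A_n$. Run $X$ from $x$ and $Y$ from $T_n(x)$ with the same $(M,I)$, and let $\bar X\doteq T_n(Y)$. Thus $\bar X$ starts from $x$ and follows the rule of $X$, except that its first component may become negative. Write
\[
S_k\doteq X_k(1)+X_k(2),\qquad\bar S_k\doteq\bar X_k(1)+\bar X_k(2).
\]
Then $\tau_n$ and $\tau$ are the hitting times of $n$ by $S$ and by $\bar S$. Both processes start at $|x|\le n$ and have steps in $\{-1,0,1\}$, so neither can pass $n$ without hitting it.

\begin{lemma}\label{l:lindley}
For $0\le j\le k$,
\begin{equation}\label{e:Sbar}
\bar S_k=\big(\bar S_j+W^2_k-W^2_j\big)\vee\big(\bar X_j(1)+L_{j,k}\big)\le\bar S_j+L_{j,k}.
\end{equation}
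Moreover, for all $k\ge0$,
\begin{equation}\label{e:key}
S_k=\bar S_k\vee\max_{0\le j\le k}L_{j,k}.
\end{equation}
\end{lemma}

\begin{proof}
The process $X(1)$ follows the steps of $W^1$ but may not go below $0$. The process $S$ follows the steps of $W^2$ but may not go below $X(1)$. That is,
\begin{equation}\label{e:rec}
X_k(1)=\big(X_{k-1}(1)+W^1_k-W^1_{k-1}\big)\vee0,\qquad S_k=\big(S_{k-1}+W^2_k-W^2_{k-1}\big)\vee X_k(1).
\end{equation}
Iterating these gives
\begin{align}
X_l(1)&=\big(x(1)+W^1_l\big)\vee\max_{0\le j\le l}\big(W^1_l-W^1_j\big),\label{e:it1}\\
S_k&=\big(S_j+W^2_k-W^2_j\big)\vee\max_{j\le l\le k}\big(X_l(1)+W^2_k-W^2_l\big).\label{e:it2}
\end{align}
The second recursion in \eqref{e:rec}, and hence \eqref{e:it2}, also holds for $\bar S$ and $\bar X(1)$. Since $\bar X_l(1)=x(1)+W^1_l$, this is the equality in \eqref{e:Sbar}. The inequality follows from $W^2_k-W^2_j\le L_{j,k}$ and $\bar X_j(1)\le\bar S_j$.

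Now take $j=0$ in \eqref{e:it2} and substitute \eqref{e:it1}. The terms that contain $x$ make up $\bar S_k$, and the others make up $\max_jL_{j,k}$. This is \eqref{e:key}.
\end{proof}

\section{Upper bound for $|p_n-q_n|$}\label{s:upper}

Let $\sigma\doteq\tau_0\wedge\tau_n$ be the time at which the cycle ends or the buffer fills.

\begin{lemma}\label{l:time}
$\EE_{(x,m)}[\sigma]\le Cn$ for all $n\ge1$ and $(x,m)\in A_n\times{\mathcal M}$.
\end{lemma}

\begin{proof}
Fix $r\in(\rho,1)$. Since $b_k$ decays geometrically, there is an integer $K_1$ with $b_{K_1n}\le r^n$ for all $n\ge1$. Lemma \ref{l:lindley} gives $S_k\le(n+L_{0,k})\vee\max_jL_{j,k}$, so by \eqref{e:moment}
\[
\EE_{(x,m)}\big[r^{-S_{K_1n}}\big]\le r^{-n}b_{K_1n}+b\le1+b.
\]
By Markov's inequality there is a constant $K_2$ such that $S_{K_1n}\le K_2$ with probability at least $1/2$.

The origin can be reached from every state. Indeed, \eqref{e:stable} provides states $m_i$ with ${\bm P}(m_i,m_i)\mu_i(m_i)>0$, and $X$ does not move when $M$ changes state. So $M$ can travel to $m_1$, stay there until the first queue is empty, travel to $m_2$, and stay there until the second is empty. As $A_{K_2}\times{\mathcal M}$ is finite, there are $K_3$ and $\delta>0$ such that $\tau_0\le K_3$ with probability at least $2\delta$ from each of its points.

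Therefore $\sigma\le K_1n+K_3$ with probability at least $\delta$ from every point of $A_n\times{\mathcal M}$. Since $X$ stays in $A_n$ up to time $\sigma$, the Markov property gives $\PP_{(x,m)}(\sigma>j(K_1n+K_3))\le(1-\delta)^j$ for all $j$. Thus $\EE_{(x,m)}[\sigma]\le(K_1n+K_3)/\delta$.
\end{proof}

\begin{proposition}\label{p:error}
Let $r\in(\rho,1)$. For all $n\ge1$ and $(x,m)\in A_n\times{\mathcal M}$,
\[
|p_n(x,m)-q_n(x,m)|\le Cnr^n.
\]
\end{proposition}

\begin{proof}
Let $D_j\doteq\{L_{j,k}\ge n\text{ for some }k\ge j\}$. Markov's inequality and \eqref{e:moment}, summed over $k$, give $\PP(D_j\mid{\mathscr F}_j)\le br^n$. We claim that if exactly one of the events $\{\tau_n<\tau_0\}$ and $\{\tau<\infty\}$ occurs, then $D_j$ occurs for some $j\le\sigma$.

Suppose that $\tau_n<\tau_0$ and $\tau=\infty$. Then $\bar S_\sigma<n=S_\sigma$, and \eqref{e:key} gives $L_{j,\sigma}=n$ for some $j\le\sigma$.

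Suppose that $\tau_0\le\tau_n$ and $\tau<\infty$. By \eqref{e:key} we have $\bar S\le S$. Hence $\sigma\le\tau_n\le\tau$ and $\bar S_\sigma\le S_\sigma=0$, and \eqref{e:Sbar} gives $n=\bar S_\tau\le L_{\sigma,\tau}$.

This proves the claim. Since $\{\sigma\ge j\}\in{\mathscr F}_j$,
\[
|p_n(x,m)-q_n(x,m)|\le\sum_{j\ge0}\PP_{(x,m)}\big(\{\sigma\ge j\}\cap D_j\big)\le br^n\big(1+\EE_{(x,m)}[\sigma]\big),
\]
and Lemma \ref{l:time} finishes the proof.
\end{proof}

\section{Completion of the limit analysis}\label{s:completion}

For $x\in\RR_+^2$ with $|x|<1$, put
\[
\gamma(x)\doteq\rho_1^{1-x(1)}\vee\rho_2^{1-|x|}\in[\rho,1).
\]
If $x(1)>0$, then $\gamma(x)>\rho$. If $x(1)=0$, then $\gamma(x)>\rho$ exactly when $\rho_2^{1-x(2)}>\rho$. So \eqref{e:region} is equivalent to $\gamma(x)>\rho$, and the range of $c$ in the next statement is not empty.

\begin{theorem}\label{t:main}
Assume \eqref{e:stable}, and let $x\in\RR_+^2$ satisfy $|x|<1$ and $\gamma(x)>\rho$. For every $c$ with
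\[
0<c<1-\frac{\log\gamma(x)}{\log\rho}
\]
there is $N$ such that \eqref{e:main} holds.
\end{theorem}

\begin{proof}
Write $\gamma$, $p_n$, $q_n$ for $\gamma(x)$, $p_n(x_n,m)$, $q_n(x_n,m)$. The equality in \eqref{e:Sbar} with $j=0$, together with $L_{0,k}\ge W^1_k$, gives
\[
\bar S_k\ge\big(x_n(1)+W^1_k\big)\vee\big(|x_n|+W^2_k\big).
\]
So $\tau<\infty$ if $W^1$ hits $n-x_n(1)$ or $W^2$ hits $n-|x_n|$. By Lemma \ref{l:walks}(c),
\[
q_n\ge C^{-1}\Big(\rho_1^{n-x_n(1)}\vee\rho_2^{n-|x_n|}\Big)\ge C^{-1}\gamma^n.
\]
The upper bound on $c$ says that $\rho<\gamma\rho^c$. Choose $r$ strictly between these two numbers. By Proposition \ref{p:error},
\[
\epsilon_n\doteq\frac{|p_n-q_n|}{q_n}\le Cn(r/\gamma)^n=o(\rho^{cn}).
\]
For large $n$ we then have $p_n\ge q_n/2>0$, and the left side of \eqref{e:main} is at most $2\epsilon_n<\rho^{cn}$.
\end{proof}

\section{Scope of the approximation}\label{s:scope}

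\subsection{The excluded initial points}\label{ss:sharp}

The points that violate \eqref{e:region} form the segment $x(1)=0$, $0\le x(2)\le1-\log\rho/\log\rho_2$. At $x=0$ we have $\tau_0=0$, so $p_n=0<q_n$ and \eqref{e:main} fails. The segment has other points only if $\rho_1>\rho_2$, and at these the relative error tends to $1$.

\begin{proposition}\label{p:sharp}
Let $\rho_1>\rho_2$, $x(1)=0$ and $0<x(2)\le1-\log\rho_1/\log\rho_2$. Then $q_n(x_n,m)/p_n(x_n,m)=O(1/n)$.
\end{proposition}

\begin{proof}
We first show that $q_n\le C\rho_1^n$. By \eqref{e:Sbar}, if $\tau<\infty$ then either $W^2$ hits $n-|x_n|$ or $D_0$ occurs. The first event has probability at most $C\rho_2^{n(1-x(2))}\le C\rho_1^n$. On $D_0$ there are $a\ge0$ and $l\le k$ with $W^1_l=n-a$ and $W^2_k-W^2_l\ge a$; if $W^1$ hits $n$, take $a=0$ and $k=l$.

By Lemma \ref{l:walks}(c), $W^1$ hits $n-a$ with probability at most $C\rho_1^{n-a}$ (for $a>n$ this is trivial). By parts (a) and (b), $\sum_k\PP_{m'}(W^1_k=0)\le C$ for every $m'$. So the expected number of visits of $W^1$ to $n-a$ is at most $C\rho_1^{n-a}$. Applying the Markov property at each visit, we get
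\[
\PP(D_0)\le C\sum_{a\ge0}\rho_1^{n-a}\rho_2^a\le C\rho_1^n.
\]

Next we bound $p_n$ from below. Let ${\bm v}$ be the positive eigenvector of ${\bm G}_1(\rho_1)$ and put $Z_k\doteq\rho_1^{-X_k(1)}{\bm v}(M_k)$. The process $R_k\doteq X_k(1)-W^1_k$ counts the suppressed jumps $(-1,1)$, and
\[
Z_k=\rho_1^{-X_{k-1}(1)-I_k(1)}{\bm v}(M_k)+(1-\rho_1){\bm v}(M_k)(R_k-R_{k-1}).
\]
The first term has conditional mean $Z_{k-1}$. Hence $Z-\varepsilon R$ is a submartingale, where $\varepsilon\doteq(1-\rho_1)\min{\bm v}$. Since $\sigma$ is almost surely finite and $Z$ is bounded up to time $\sigma$, optional stopping gives
\[
\varepsilon\,\EE[R_\sigma]\le\EE[Z_\sigma]\le C\big(1+\rho_1^{-n}p_n\big).
\]
Now $\sigma\ge k_n\doteq|x_n|\wedge(n-|x_n|)$, so $R_\sigma\ge R_{k_n}\ge-W^1_{k_n}$. Jensen's inequality and Lemma \ref{l:walks}(a), with $z\in(\rho_1,1)$, give $-\EE[W^1_k]\ge k/C-C$. As $k_n$ grows linearly in $n$, we conclude that $\liminf_np_n/(n\rho_1^n)>0$.
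\end{proof}

\subsection{More than two queues}

Consider $d$ queues in tandem. The nonzero increments are now $e_1,e_2-e_1,\dots,e_d-e_{d-1},-e_d$, with probabilities $\lambda(m),\mu_1(m),\dots,\mu_d(m)$, and $|x|$ is the sum of all $d$ components. Let $\bar X$ be the walk without the constraint on its first component, and let $q_n$ be the probability that the sum of its components ever hits $n$. Define $\rho_i$ through \eqref{d:G}, and put
\[
\rho\doteq\max_{i\le d}\rho_i,\qquad\gamma(x)\doteq\max_{i\le d}\rho_i^{1-x(1)-\dots-x(i)}.
\]

\begin{proposition}\label{p:d}
If \eqref{e:stable} holds for $i=1,\dots,d$, then Theorem \ref{t:main} holds for $x\in\RR_+^d$ with these definitions.
\end{proposition}

\begin{proof}
Let $W^i_k$, $S^i_k$ and $\bar S^i_k$ be the sums of the first $i$ components of $I_1+\dots+I_k$, $X_k$ and $\bar X_k$. Lemma \ref{l:walks} applies to each $W^i$. The recursion \eqref{e:rec} becomes
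\[
S^i_k=\big(S^i_{k-1}+W^i_k-W^i_{k-1}\big)\vee S^{i-1}_k,\qquad S^0\doteq0,
\]
and the $\bar S^i$ obey the same recursion with $\bar S^0\doteq-\infty$. Put
\[
L^i_{j,k}\doteq\max_{j=l_{i-1}\le l_i\le\dots\le l_d=k}\ \sum_{h=i}^d\big(W^h_{l_h}-W^h_{l_{h-1}}\big),\qquad L_{j,k}\doteq L^1_{j,k},
\]
so that $W^i_k-W^i_j\le L^i_{j,k}\le L_{j,k}$. Iterating as in \eqref{e:it2}, for $i=d,d-1,\dots,1$ in turn, gives
\[
\bar S^d_k=\max_{i\le d}\big(\bar S^i_j+L^i_{j,k}\big)\le\bar S^d_j+L_{j,k},\qquad S^d_k=\bar S^d_k\vee\max_{0\le j\le k}L_{j,k}.
\]
These replace \eqref{e:Sbar} and \eqref{e:key}, and they imply $\bar S^d_k\ge S^i_0+W^i_k$ for every $i$. The maximum defining $L_{j,k}$ has at most $(k-j+1)^{d-1}$ terms, so \eqref{e:moment} holds with $\kappa=\max_i\kappa_i(r)$ and $b_k=C(k+1)^{d-1}\kappa^k$. The origin can be reached by emptying the queues in order. Sections \ref{s:upper} and \ref{s:completion} use nothing else.
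\end{proof}

\section{Comparison with earlier works}\label{s:comparison}

The only earlier proof we know for modulated rates is that of \cite{KS}. The closest later work is \cite{S25}, which treats $d$ queues with constant rates and simplifies part of the analysis.

\paragraph{Analysis}
Both \cite{KS} and \cite{S25} cut a path into stages at its visits to the constraining boundaries. They assign a function to each stage and join these into a supermartingale, with a decreasing term that compensates for the constraint on the first queue. They then truncate time to control that term; in \cite{KS} the truncation rests on \cite[Theorem A.2]{S09}. A second supermartingale bounds $\PP(\tau<\infty)$ from above, and a further argument bounds $p_n$ from below.

Here the identity \eqref{e:key} takes the place of the stages, and one union bound covers both ways in which the two events can differ. The estimate \eqref{e:moment} behind that bound also controls the length of the cycle. The lower bound is needed only for $q_n$, where it is a one dimensional question.

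\paragraph{Assumptions}
The superharmonic functions of \cite{KS} are built from conjugate points on a characteristic surface. This requires $\rho_1\ne\rho_2$, separate arguments for the two orderings of $\rho_1$ and $\rho_2$, and a sign condition that places a conjugate of $(\rho_2,1)$ in $(0,1)^2$. The case in which the sign condition fails is left open in \cite[Section 11]{KS}. Theorem \ref{t:main} needs neither assumption. For constant rates, the sufficiency of stability and the exponent in Theorem \ref{t:main} are due to \cite[Theorem 1.1]{S25}; Proposition \ref{p:d} carries both over to modulated rates.

\paragraph{Sources of the ingredients}
The walk $Y$ and its coupling with $X$ come from \cite{S15,S18}. Working with $r>\rho$ in place of $\rho$ is an idea used for this problem in \cite{S25}. The two exponentials in our lower bound are those of \cite[Section 5]{KS}. Lemma \ref{l:walks} belongs to the theory of Markov additive processes \cite[Chapter XI]{A}, and the convexity in its proof goes back to \cite{K}. The recursion \eqref{e:rec} is Lindley's \cite{L}, and its solution \eqref{e:it1} for a single queue is classical. Iterating it along a series of queues to obtain tail estimates is also well known, see \cite{G}, as is the use of union and Chernoff bounds on the resulting maxima, see \cite{C}. Our contribution is to notice that the iterated formula splits as in \eqref{e:key}, with the total of the limit walk as one part, and to read the error bound off this splitting.

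\section{Conclusion}

The approximation theorem of \cite{KS} follows from a pathwise identity and an exponential moment bound. It holds under stability alone and for any number of queues, and for two queues \eqref{e:region} is exactly the set of initial points at which it is true. We have not addressed the computation of $\PP_{(y,m)}(\tau<\infty)$, for which the harmonic functions of \cite[Sections 7 and 8]{KS}, with their additional assumptions, remain the relevant tool. Our argument uses the fact that customers visit the queues in a fixed order. Networks with feedback would need a substitute for Lemma \ref{l:lindley}.

\end{document}
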